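\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Locally homogeneous graphs with no transitive model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BS}{BS}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
We study graphs in which all balls of a given radius are isomorphic, and ask whether these balls must occur in a vertex-transitive graph. For every $n$ we construct a finite graph whose balls of radius $n$ are all isomorphic, although no vertex-transitive graph, finite or infinite, has the same ball of radius $1$. This solves a problem of Martineau. We also answer his related question on graphs of infinite degree. In bounded degree, homogeneity at a large enough radius does guarantee a transitive model, but we show that this radius has no computable bound. Finally, we exhibit a vertex-transitive graph which is a local limit of finite graphs but not of finite vertex-transitive graphs. We prove that no algorithm decides whether a finite graph is the link of a finite vertex-transitive graph, even among the links of such limits.
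\end{abstract}

\section{Introduction}

A graph is \emph{$n$-homogeneous} if its balls of radius $n$ are pairwise isomorphic as rooted graphs. A vertex-transitive graph (from now on, a \emph{transitive} graph) is $n$-homogeneous for every $n$, and for connected locally finite graphs the converse holds. The $1$-homogeneous graphs are those in which all vertices have the same \emph{link}, that is, the same induced graph on their neighbours. They have been studied since Zykov asked which graphs arise as constant links \cite{Zyk}; see \cite{Bul,BHM,JHall}, and \cite{Joshi} for recent work on the transitive case. Larger radii appear in the theory of local-to-global rigidity \cite{BeEl,Geor,dlST}. They also appear in crystallography, where a Delone set whose clusters of sufficiently large radius are congruent must be a single orbit of its symmetry group \cite{DDSG}.

It is easy to find $n$-homogeneous graphs which are not transitive: a square grid on a large Klein bottle is one. However, this graph has the same balls as $\ZZ^2$, so its failure to be transitive is not forced by its balls. Martineau \cite{Mart} posed the following problem, and left it open for both finite and locally finite graphs.

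\begin{prob} \label{MartProb}
Given $m \leq n$, is there an $n$-homogeneous graph whose ball of radius $m$ is not the ball of radius $m$ in any transitive graph?
\end{prob}

We show that such graphs always exist, and that they may be taken to be finite.

\begin{thm} \label{MainThm}
For every $n \geq 1$ there is a finite connected $n$-homogeneous graph whose link is not the link of any transitive graph, finite or infinite.
\end{thm}

\begin{coroll}
Problem \ref{MartProb} has an affirmative answer for all $1 \leq m \leq n$, in both the finite and the locally finite setting.
\end{coroll}

The case $n=1$ belongs to the classical theory of constant links, and we make no claim to its novelty. For large $n$, the link must enforce an asymmetry which cannot be seen within distance $n$ of any vertex.

The degrees of the graphs in Theorem \ref{MainThm} necessarily tend to infinity. To quantify this, define the \emph{regularity radius} $\rho(d,m)$ to be the least $n \geq m$ with the following property: in every $n$-homogeneous graph of degree at most $d$, the ball of radius $m$ is also that of a transitive graph.

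\begin{thm} \label{RadiusThm}
The number $\rho(d,m)$ is finite for all $d,m \geq 1$. However:
\begin{itemize}
\item[(i)] the function $d \mapsto \rho(d,1)$ has no computable upper bound;
\item[(ii)] for some fixed $d$, the function $m \mapsto \rho(d,m)$ has no computable upper bound.
\end{itemize}
\end{thm}

Thus there is no effective analogue for graphs of the local theorem of \cite{DDSG}. Bradford \cite{Brad} proved a result of the same shape for the order of the smallest finite group into which a given ball locally embeds: a bound exists by compactness, but none is computable.

We next ask for transitive models which are finite. Call a transitive graph $Y$ \emph{finitely approximable} if, for every $n$, there is a finite graph all of whose balls of radius $n$ are isomorphic to those of $Y$. For Cayley graphs with labelled edges this is local embeddability into finite groups, in the sense of Vershik and Gordon \cite{VeGo}, and the finite graphs may then be chosen to be Cayley graphs (Remark \ref{LEFrmrk}). The corresponding statement for transitive graphs is false.

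\begin{thm} \label{LimitThm}
There is a connected, locally finite, finitely approximable transitive graph whose link is not the link of any finite transitive graph.
\end{thm}

Bulitko \cite{Bul} proved that one cannot decide whether a finite graph is the constant link of some possibly infinite graph. We show that the existence of a finite transitive model is undecidable, even when it is known that there are both a transitive model and finite models of arbitrarily high homogeneity.

\begin{thm} \label{UndecThm}
There is an algorithm which takes a finite presentation of a group $G$ and returns a finite graph $H_G$ satisfying the following:
\begin{itemize}
\item[(i)] $H_G$ is the link of a finitely approximable transitive graph;
\item[(ii)] $H_G$ is the link of a finite transitive graph if and only if $G$ has a non-trivial finite quotient.
\end{itemize}
In particular, no algorithm decides whether a finite graph is the link of a finite transitive graph.
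\end{thm}

Our last result concerns graphs of infinite degree. A graph is \emph{weakly transitive} if it is $n$-homogeneous for every $n$. Two such graphs are \emph{weakly isomorphic} if, for every $n$, they have isomorphic balls of radius $n$. Martineau \cite{Mart} constructed a weakly transitive graph which is not transitive. His example is weakly isomorphic to a transitive graph, and he asked whether this can be avoided. It can.

\begin{thm} \label{WeakThm}
There is a countable connected weakly transitive graph which is not weakly isomorphic to any transitive graph.
\end{thm}

All of our locally finite examples come from one construction. We replace each vertex of a Cayley graph by an oriented triangle, and let one generator $a$ carry triangles to triangles while reversing their orientation. Over an odd cycle of $a$ this produces a Klein bottle, which singles out one vertex of each triangle. The other generators carry no information about the triangles. They serve to force the cycles of $a$ to be odd by means of short relations, while those cycles remain too long to fit inside a ball. The use of a locally invisible twist is in the spirit of Cai, F\"urer and Immerman \cite{CFI}.

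Section \ref{PrelimSect} contains the compactness argument and the facts about groups that we need. In Section \ref{LabelSect} we show how to encode edge labels in an unlabelled graph without losing homogeneity. The main construction, and the proofs of Theorems \ref{MainThm} and \ref{LimitThm}, are in Section \ref{TwistSect}. Theorems \ref{RadiusThm} and \ref{UndecThm} are proved in Section \ref{CompSect}, and Theorem \ref{WeakThm} in Section \ref{WeakSect}. We end with some questions.

\subsection*{Basic notation and terminology}

Graphs are non-empty, undirected and simple, and need not be connected. The \emph{$n$-ball} $B_X(x,n)$ is the subgraph of $X$ induced on the vertices at distance at most $n$ from $x$, rooted at $x$. We write $N[x]$ for the vertex set of $B_X(x,1)$.

A \emph{labelled graph} with $k$ labels is a non-empty set with $k$ irreflexive binary relations $E_1,\ldots,E_k$, not necessarily symmetric. Two vertices are adjacent if some $E_i$ holds between them in some order. A \emph{coloured graph} is a graph with one colour assigned to each undirected edge. Balls in these structures inherit the labels or colours, and isomorphisms must preserve them. All actions of marked groups are on the right.

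\section{Preliminaries} \label{PrelimSect}

\subsection{Compactness}

\begin{propn} \label{CompactProp}
For all $d,m \geq 1$, the regularity radius $\rho(d,m)$ is finite.
\end{propn}

\begin{proof}
There are only finitely many $m$-balls of degree at most $d$. So it suffices to consider one which is the $m$-ball of an $n$-homogeneous graph $X_n$ for every $n \geq m$, and to realise it in a transitive graph.

Choose a root in each $X_n$, and pass to a subsequence along which the $r$-ball is eventually constant for each $r$. These balls are the balls about the root of a connected locally finite graph $X$. An $r$-ball of $X$ centred at distance $s$ from the root lies inside the $(r+s)$-ball about the root. It is therefore isomorphic to an $r$-ball of $X_n$ for all large $n$ in the subsequence. Hence $X$ is $r$-homogeneous for every $r$, and it is transitive by K\"onig's Lemma.
\end{proof}

\subsection{Marked groups}

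Let $S$ be a finite set of symbols. An \emph{$S$-marked group} $Q$ is a quotient of the free group on $S$. We write $B_Q(n)$ for the ball of radius $n$ about the identity in its Cayley graph, together with all labelled edges $\gamma \rightarrow \gamma s$ between vertices of the ball. It has at most $(2|S|+1)^n$ vertices, and it is determined by which words of length at most $2n+1$ are trivial in $Q$. If a quotient map $Q \rightarrow \overline{Q}$ is injective on $B_Q(n+1)$, then $B_Q(n) \cong B_{\overline{Q}}(n)$.

\begin{rmrk} \label{LEFrmrk}
\normalfont
Suppose that every $n$-ball of a finite labelled graph is isomorphic to $B_Q(n)$, with $n \geq 1$. Then each label defines a permutation of the vertices, and a word of length at most $2n+1$ acts trivially exactly when it is trivial in $Q$. So these permutations generate a finite group with the same $n$-ball as $Q$. This is why the examples below use labels which are not permutations.
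\end{rmrk}

We use the following standard results.

\begin{thm} \label{FactsThm}
\begin{itemize}
\item[(i)] A free product of residually finite groups is residually finite \cite{Gruen}.
\item[(ii)] If $N$ is a finitely generated subgroup of a finitely generated virtually free group, and $g \notin N$, then in some finite quotient the image of $g$ lies outside the image of $N$ \cite{MHall}.
\item[(iii)] A group with a recursive presentation on generators $a_1,a_2,\ldots$ embeds in a finitely presented group, in such a way that a word for $a_j$ can be computed from $j$ \cite{HNN,Higm}.
\item[(iv)] No algorithm decides whether a finitely presented group has a non-trivial finite quotient \cite{BrWi}.
\end{itemize}
\end{thm}

We also use the group $\BS(1,2) = \langle a,t \mid t^{-1}at = a^2 \rangle$. It is residually finite, and $a$ has infinite order in it. In every finite quotient $a$ has odd order, since it has the same order as $a^2$.

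\section{Removing labels} \label{LabelSect}

The usual way to encode labels is to attach gadgets, but these introduce vertices of new kinds. The next result avoids that problem. It also applies to \emph{every} transitive graph with the resulting link, which is essential for us.

\begin{propn} \label{EncodeProp}
Let $k,d \geq 1$. There are a finite group $A$, computable from $k$ and $d$, and a rule which assigns a graph $\cX^{\sharp}$ on the set $\cX \times A$ to each labelled graph $\cX$ with $k$ labels and degrees at most $d$, such that the following hold.
\begin{itemize}
\item[(i)] The degrees of $\cX^{\sharp}$ are less than $(d+1)|A|$. If $\cX$ is connected, or transitive, then so is $\cX^{\sharp}$.
\item[(ii)] For $n \geq 1$, the $n$-ball of $\cX^{\sharp}$ about $(x,\alpha)$ depends up to isomorphism only on $B_{\cX}(x,n)$, and can be computed from it.
\item[(iii)] Let $Z$ be a transitive graph whose link is isomorphic to a link of $\cX^{\sharp}$. Then there is a transitive labelled graph $\cW$, finite if $Z$ is, whose $1$-ball is isomorphic to a $1$-ball of $\cX$. If moreover the $(m+3)$-ball of $Z$ is isomorphic to an $(m+3)$-ball of $\cX^{\sharp}$, then the $m$-ball of $\cW$ is isomorphic to an $m$-ball of $\cX$.
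\end{itemize}
\end{propn}

We first trade labels for colours, and then remove the colours.

\subsection{From labels to colours}

Let $p,q$ be distinct transpositions in $\Sym(3)$, and put $r = pq$, so that $r^2 \neq 1$. Define a coloured graph $\cY$ on $\cX \times \Sym(3) \times \ZZ/2$ as follows. The vertices $(x,g,\epsilon)$ and $(y,h,\delta)$ are adjacent if $(x,g) \neq (y,h)$ and $y \in N[x]$. The colour of this edge is a subset of $\{p,q,0,1,\ldots,k\}$. It is empty if $\epsilon \neq \delta$. Otherwise it contains:
\begin{itemize}
\item $p$ if $x=y$ and $h = gp$, and $q$ if $x=y$ and $h = gq$;
\item $0$ if $g = h$;
\item $i \in \{1,\ldots,k\}$ if either $E_i(x,y)$ and $h = gr$, or $E_i(y,x)$ and $g = hr$.
\end{itemize}
These conditions are symmetric in the two vertices. There are at most $c = 2^{k+3}$ colours, and the degrees are at most $\Delta = 12(d+1)$.

\begin{lem} \label{TwinLem}
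Let $v \in \cY$, and let $u,u' \in N[v]$ be distinct. Then some vertex of $N[v]$ lies in exactly one of $N[u]$ and $N[u']$.
\end{lem}

\begin{proof}
If $u$ and $u'$ are not adjacent, take $u$. Otherwise we may assume that $u \neq v$. Changing the last coordinate of $u$ gives a vertex which is adjacent to $v$ and $u'$ but does not lie in $N[u]$.
\end{proof}

Suppose that $\cZ$ is a coloured graph each of whose $1$-balls is isomorphic to a $1$-ball of $\cY$. Each vertex $z$ lies on exactly one edge whose colour contains $p$; call its other end $zp$. Define $zq$ similarly. Let $\cW(\cZ)$ be the labelled graph with the same vertices as $\cZ$, in which $E_i(z,z')$ holds if and only if
\begin{equation} \label{DecodeEqn}
\begin{array}{l}
z \text{ and } z' \text{ are joined by an edge whose colour contains } 0, \text{ and}\\
z \text{ and } z'pq \text{ are joined by an edge whose colour contains } i.
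\end{array}
\end{equation}

\begin{lem} \label{DecodeLem}
Each $1$-ball of $\cW(\cZ)$ is isomorphic to a $1$-ball of $\cX$. If $B_{\cZ}(z,m+1)$ is isomorphic to an $(m+1)$-ball of $\cY$, then $B_{\cW(\cZ)}(z,m)$ is isomorphic to an $m$-ball of $\cX$.
\end{lem}

\begin{proof}
In $\cY$, the first condition in (\ref{DecodeEqn}) says that $z = (x,g,\epsilon)$ and $z' = (y,g,\epsilon)$ with $x,y$ adjacent. Then $z'pq = (y,gr,\epsilon)$. As $r^2 \neq 1$, the second condition says precisely that $E_i(x,y)$ holds. So $\cW(\cY)$ is a disjoint union of copies of $\cX$.

For $y \in N[x]$, the three vertices $(y,g,\epsilon)$, $(y,gp,\epsilon)$ and $(y,gr,\epsilon)$ all lie in the $1$-ball of $\cY$ about $(x,g,\epsilon)$. Hence the $1$-ball of $\cW(\cZ)$ about a vertex can be read from the $1$-ball of $\cZ$ about it, and this gives the first claim. For the second, note that $z'p$ and $z'pq$ are always neighbours of $z'$. So the $m$-ball of $\cW(\cZ)$ can be read from the $(m+1)$-ball of $\cZ$.
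\end{proof}

\subsection{From colours to graphs}

Number the colours $1,\ldots,c$, and set
\[
\mu = 2c+1, \qquad \kappa = \Delta\mu, \qquad M = 4\Delta\mu^2 .
\]
Then $M > 2\kappa + 2\mu$ and $M > 2\mu^2$. Let $\cX^{\sharp}$ be the graph on $\cY \times \ZZ/M$ in which $(y,\alpha)$ and $(y',\beta)$ are adjacent if either
\begin{itemize}
\item $y = y'$ and $\alpha \neq \beta$, or
\item $yy'$ is an edge of colour $j$ and $\beta - \alpha \notin \{-j,\ldots,j\}$.
\end{itemize}
Thus each vertex of $\cY$ becomes a clique of size $M$. An edge of colour $j$ becomes a complete bipartite graph with $(2j+1)M$ edges removed, at most $\mu$ of them at any one vertex.

\begin{proof}[Proof of Proposition \ref{EncodeProp}]
Put $A = \Sym(3) \times \ZZ/2 \times \ZZ/M$. Left multiplication by $A$ and the automorphisms of $\cX$ both act on $\cX^{\sharp}$ by automorphisms. A path of length at most $n$ from $(x,\alpha)$ stays inside $B_{\cX}(x,n) \times A$, and adjacency in this set is determined by $B_{\cX}(x,n)$. Statements (i) and (ii) follow.

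Let $Z$ be as in (iii); it is a regular graph. For each $z \in Z$, identify $B_Z(z,1)$ with the given $1$-ball of $\cX^{\sharp}$, centred at $(v,\alpha)$ say. This divides $N[z]$ into \emph{parts}, one for each vertex of $N[v] \subseteq \cY$. Each part is a clique with between $M-\mu$ and $M$ vertices. The part containing $z$, which we call \emph{central}, has exactly $M$. By the construction and Lemma \ref{TwinLem}:
\begin{itemize}
\item[(a)] for $u \in N[z]$, the set $N[u]$ contains all but at most $\mu$ vertices of the central part;
\item[(b)] $|N[z] \setminus N[u]|$ is at most $\kappa$ if $u$ is in the central part, and at least $M-\mu$ if $u$ is in another part;
\item[(c)] if $u$ and $u'$ are in different parts, then $N[u]$ and $N[u']$ differ in at least $M-2\mu$ vertices.
\end{itemize}

Write $z \approx u$ if $u \in N[z]$ and $|N[z] \setminus N[u]| \leq \kappa$. By (b), this means that $u$ lies in the central part of $N[z]$. The relation is symmetric because $Z$ is regular. If $u \approx z \approx u'$, then $u' \in N[u]$ and $|N[u] \setminus N[u']| \leq 2\kappa < M-\mu$, so $u \approx u'$ by (b). Hence $\approx$ is an equivalence relation. Its classes, which we call \emph{clusters}, are cliques of size $M$.

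Suppose that a vertex $z$ of a cluster $F$ has a neighbour $u$ in another cluster $F'$. Applying (a) at $u$ shows that $z$ has at least $M-\mu$ neighbours in $F'$. Every other vertex of $F$ then has at least $M-\mu-\kappa > 0$ neighbours in $F'$, and so it too has at least $M-\mu$. In this situation we call $F$ and $F'$ adjacent. Each vertex of either cluster has at most $\mu$ non-neighbours in the other.

For $u,u'$ in one cluster, $N[u]$ and $N[u']$ differ in at most $2\kappa < M-2\mu$ vertices. So by (c), a cluster meets at most one part of $N[z]$. If it meets $N[z]$ at all, then it does so in at least $M-\mu > M/2$ vertices. Therefore the parts are exactly the non-empty intersections of clusters with $N[z]$. Since $M > 2\mu$, two parts are joined by an edge if and only if their clusters are adjacent, and also if and only if the corresponding vertices of $\cY$ are adjacent.

Suppose that these vertices of $\cY$ are joined by an edge of colour $j$. The number of non-adjacent pairs between the two parts lies between $(2j+1)M - 2\mu^2$ and $(2j+1)M$. Passing from the parts to the clusters increases it by at most $2\mu^2$. So the number $\nu$ of non-adjacent pairs between the clusters satisfies
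\[
|\nu - (2j+1)M| \leq 2\mu^2 < M .
\]
This inequality determines $j$ from $\nu$, independently of $z$. We obtain a coloured graph $\cZ$ on the set of clusters, each of whose $1$-balls is isomorphic to $B_{\cY}(v,1)$. The automorphisms of $Z$ act transitively on $\cZ$, and hence on $\cW = \cW(\cZ)$. The first assertion of (iii) now follows from Lemma \ref{DecodeLem}.

For the second, observe that the same rules, applied to $\cX^{\sharp}$, return $\cY$. A cluster at distance at most $m+1$ from the cluster of $z$ lies in $B_Z(z,m+2)$, and the cluster of a vertex $u$ is determined by $B_Z(u,1)$. So an isomorphism from $B_Z(z,m+3)$ to a ball of $\cX^{\sharp}$ induces an isomorphism from an $(m+1)$-ball of $\cZ$ to one of $\cY$. Apply Lemma \ref{DecodeLem} again.
\end{proof}

\section{Twisted Cayley graphs} \label{TwistSect}

\subsection{The construction}

Fix a finite set $S$, a subset $S_0 \subseteq S$, and a function $\chi : S_0 \rightarrow \{\pm 1\}$. Extend $\chi$ multiplicatively to words in $S_0^{\pm 1}$, and call its value the \emph{sign} of the word.

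\begin{defn}
\normalfont
Let $Q$ be an $S$-marked group in which no element of $S$ is trivial. The labelled graph $\cT(Q)$ has vertex set $Q \times \ZZ/3$ and the following relations:
\[
\begin{array}{lll}
\sigma : & (\gamma,i) \rightarrow (\gamma,i+1); & \\
E_s : & (\gamma,i) \rightarrow (\gamma s,j) & \text{for } s \in S \text{ and all } i,j \in \ZZ/3; \\
\tau_s : & (\gamma,i) \rightarrow (\gamma s,\chi(s)i) & \text{for } s \in S_0 .
\end{array}
\]
The sets $\{\gamma\} \times \ZZ/3$ are its \emph{fibres}.
\end{defn}

This labelled graph is connected, its degrees are at most $6|S|+2$, and $Q$ acts on it by left multiplication. For $n \geq 1$, the $n$-ball about $(1,i)$ has vertex set $B_Q(n) \times \ZZ/3$, and it is determined by $B_Q(n)$ and $i$. Whenever we form $\cT(Q)^{\sharp}$, we apply Proposition \ref{EncodeProp} with $k = |S|+|S_0|+1$ and $d = 6|S|+2$.

\begin{lem} \label{HomogLem}
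\begin{itemize}
\item[(i)] If every closed path in $B_Q(n)$ with labels from $S_0$ has sign $+1$, then $\cT(Q)$ is $n$-homogeneous.
\item[(ii)] If $\chi$ extends to a homomorphism on the subgroup $\langle S_0 \rangle \leq Q$, then $\cT(Q)$ is transitive.
\end{itemize}
\end{lem}

\begin{proof}
Let $U = B_Q(n)$ in case (i) and $U = Q$ in case (ii). In either case all closed paths in $U$ with labels from $S_0$ have sign $+1$. So there is a function $\eta : U \rightarrow \{\pm 1\}$ with $\eta(\gamma s) = \chi(s)\eta(\gamma)$ whenever $s \in S_0$ and $\gamma,\gamma s \in U$. The map
\[
(\gamma,i) \mapsto (\gamma, i+\eta(\gamma))
\]
preserves all the relations on $U \times \ZZ/3$, and it permutes the fibre over $1$ cyclically. Together with the left action of $Q$, this proves both statements.
\end{proof}

\begin{rmrk} \label{CountRmrk}
\normalfont
Suppose that $S_0 = \{a\}$ and that the order of $a$ in $Q$ exceeds $(2|S|+1)^n$. Then $B_Q(n)$ contains no complete cycle of $a$, so the hypothesis of Lemma \ref{HomogLem} (i) holds.
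\end{rmrk}

\subsection{The obstruction}

\begin{lem} \label{ObstrLem}
Let $m \geq 1$, and let $\Gamma = \langle S \mid R \rangle$, where the relators have length at most $2m+1$. Let $Q$ be a quotient of $\Gamma$ in which no element of $S$ is trivial. Suppose that $\cW$ is a transitive labelled graph whose $m$-ball is isomorphic to an $m$-ball of $\cT(Q)$. Then $\Gamma$ acts on a non-empty set $\Omega$, finite if $\cW$ is, in such a way that no word in $S_0^{\pm 1}$ of sign $-1$ has a fixed point.
\end{lem}

\begin{proof}
The following facts can be read from the $1$-balls of $\cW$.

First, $\sigma$ is a permutation all of whose cycles have length $3$. Call these cycles fibres, and let $\Omega$ be the set of fibres. Second, for each $s \in S$, the $E_s$-successors of a vertex form a fibre, and this fibre is the same for the three vertices of any given fibre. The same holds for predecessors. So $E_s$ induces a permutation of $\Omega$. Third, for $s \in S_0$, the relation $\tau_s$ is a permutation of $\cW$ which induces the same permutation of $\Omega$ as $E_s$, and which conjugates $\sigma$ to $\sigma^{\chi(s)}$.

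The closed path traced by a relator from $1 \in Q$ stays inside $B_Q(m)$. Transporting the fibres along this path to the $m$-ball about any vertex of $\cW$, we see that the relator fixes the fibre of that vertex. Hence $\Gamma$ acts on $\Omega$.

Suppose that a word $w$ of sign $-1$ fixes a fibre $F$, and let $\tau_w$ be the corresponding product of the permutations $\tau_s^{\pm 1}$. Then $\tau_w$ preserves $F$ and inverts the $3$-cycle $\sigma|_F$, so it fixes exactly one of the three vertices of $F$. The fixed set of $\tau_w$ is therefore a non-empty proper subset of $\cW$. It is invariant under all automorphisms of $\cW$, contrary to transitivity.
\end{proof}

Combining this with Proposition \ref{EncodeProp} (iii) gives the statement that we shall apply.

\begin{coroll} \label{ObstrCor}
Let $\Gamma = \langle S \mid R \rangle$, let $Q$ be a quotient in which no element of $S$ is trivial, and let $Z$ be a transitive graph. Suppose that either:
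\begin{itemize}
\item[(i)] the relators have length at most $3$, and the link of $Z$ is isomorphic to a link of $\cT(Q)^{\sharp}$; or
\item[(ii)] the relators have length at most $2m+1$, with $m \geq 1$, and the $(m+3)$-ball of $Z$ is isomorphic to one of $\cT(Q)^{\sharp}$.
\end{itemize}
Then $\Gamma$ acts on a non-empty set, finite if $Z$ is, in such a way that no word in $S_0^{\pm 1}$ of sign $-1$ has a fixed point.
\end{coroll}

\subsection{Two examples}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Choose $N \geq 2$ with $(2N+1)^n < 2^N-1$, and let
\[
\Gamma = \langle a_i \ (i \in \ZZ/N) \mid a_i^2 = a_{i+1} \ (i \in \ZZ/N) \rangle .
\]
This is a cyclic group of odd order $\ell = 2^N-1$, generated by $a_0$, and its relators have length $3$. Take $S_0 = \{a_0\}$ and $\chi(a_0) = -1$. By Remark \ref{CountRmrk} and Proposition \ref{EncodeProp}, the graph $\cT(\Gamma)^{\sharp}$ is finite, connected and $n$-homogeneous.

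The word $a_0^{\ell}$ has sign $-1$ and is trivial in $\Gamma$, so it has a fixed point in every action of $\Gamma$ on a non-empty set. By Corollary \ref{ObstrCor}, no transitive graph has the same link as $\cT(\Gamma)^{\sharp}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LimitThm}]
Present $\Gamma = \BS(1,2)$ as
\[
\langle a,b,t,u \mid aa = b, \ at = u, \ tb = u \rangle ,
\]
and take $S_0 = \{a\}$ and $\chi(a) = -1$. Since $a$ has infinite order, Lemma \ref{HomogLem} (ii) shows that $\cT(\Gamma)$ is transitive. Hence $Y = \cT(\Gamma)^{\sharp}$ is connected, locally finite and transitive.

Given $n \geq 1$, choose a finite quotient $Q$ of $\Gamma$ which is injective on $B_{\Gamma}(n+1)$. Every $n$-ball of $\cT(Q)$ is isomorphic to an $n$-ball of $\cT(\Gamma)$. So every $n$-ball of the finite graph $\cT(Q)^{\sharp}$ is isomorphic to that of $Y$, and $Y$ is finitely approximable.

In any action of $\Gamma$ on a finite set, $a$ has some odd order $\ell$, and then $a^{\ell}$ is a word of sign $-1$ acting trivially. By Corollary \ref{ObstrCor}, no finite transitive graph has the same link as $Y$.
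\end{proof}

\section{Computability} \label{CompSect}

\subsection{The regularity radius}

\begin{proof}[Proof of Theorem \ref{RadiusThm}]
Finiteness is Proposition \ref{CompactProp}.

Enumerate the Turing machines, and let $T_j \geq 1$ be the number of steps after which the $j$th machine halts, if it does. Consider the abelian group on generators $a_1,a_2,\ldots$ with the relation $a_j^{2T_j+1} = 1$ for each halting $j$. It is recursively presented. By Theorem \ref{FactsThm} (iii), there are a finitely presented group $\Gamma = \langle S_1 \mid R_1 \rangle$ and a computable sequence of words $w_j$ such that $w_j$ has order $2T_j+1$ for each halting $j$. We may assume that no element of $S_1$ is trivial in $\Gamma$. Let $m_j$ be a computable number exceeding the lengths of $w_j$ and of all relators in $R_1$.

For (ii), fix a halting $j$. Let $S = S_1 \cup \{a\}$, and present $\Gamma$ by adding the relation $a = w_j$. Take $S_0 = \{a\}$ and $\chi(a) = -1$. The degrees of $X_j = \cT(\Gamma)^{\sharp}$ are bounded by a number $d$ which does not depend on $j$. The word $a^{2T_j+1}$ has sign $-1$ and is trivial in $\Gamma$. So by Corollary \ref{ObstrCor} (ii), no $(m_j+3)$-ball of $X_j$ is that of a transitive graph. Consequently $X_j$ is not $\rho(d,m_j+3)$-homogeneous, and Remark \ref{CountRmrk} gives
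\[
2T_j+1 \leq (2|S|+1)^{\rho(d,m_j+3)} .
\]
A computable bound on $\rho(d,\cdot)$ would therefore give a computable bound on halting times, which is impossible.

For (i), let $S$ be instead the set of non-trivial elements of $\Gamma$ of length at most $m_j$ in $S_1$, and let $a = w_j \in S$. The relations of length at most $3$ among the elements of $S$ present $\Gamma$. Indeed they imply, by induction on length, that each word in $S_1^{\pm 1}$ of length at most $m_j$ equals the element of $S \cup \{1\}$ which it represents. We have $|S| \leq (2|S_1|+1)^{m_j}$, so the degrees of $\cT(\Gamma)^{\sharp}$ are at most some computable number $d_j$. Using Corollary \ref{ObstrCor} (i), we obtain
\[
2T_j+1 \leq (2|S|+1)^{\rho(d_j,1)}
\]
for every halting $j$, and we conclude as before.
\end{proof}

\subsection{Finite transitive models}

To prove Theorem \ref{UndecThm} we need a marked group whose $1$-ball is the same in many quotients. We obtain it by taking as generators the edges of a triangulation.

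Let $G$ be given by a finite presentation with generators $x_1,\ldots,x_k$. Let $G'$ be a second copy of $G$, with generators $x_1',\ldots,x_k'$, and put
\[
g = x_1x_1' \cdots x_kx_k', \qquad \Lambda = (G \ast G') \times \BS(1,2), \qquad \lambda = (g,a) \in \Lambda .
\]

\begin{lem} \label{EvenLem}
The element $\lambda$ has even order in some finite quotient of $\Lambda$ if and only if $G$ has a non-trivial finite quotient.
\end{lem}

\begin{proof}
If $G$ has no non-trivial finite quotient, then $\lambda$ and $a$ have the same image in every finite quotient of $\Lambda$, and this image has odd order.

Conversely, let $P$ be a non-trivial finite quotient of $G$. The image of $g$ in $P \ast P$ is a non-empty alternating product of even length, so it has infinite order. Some power of it is a non-trivial element of a free normal subgroup $E$ of finite index. Free groups are residually finite $2$-groups, so this power lies outside some characteristic subgroup $E_1 \leq E$ of $2$-power index. Then $g$ has even order in $(P \ast P)/E_1$. This finite group is a quotient of $\Lambda$ in which $a$ is trivial.
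\end{proof}

Write down a finite presentation of $\Lambda$ in which $\lambda$ is a generator, and subdivide its presentation complex barycentrically three times. This produces a finite connected simplicial complex $K$ in which every $3$-cycle bounds a face. We have $\pi_1(K,u_0) = \Lambda$ for a vertex $u_0$, and $\lambda$ is represented by a simple closed edge path $e_1 \cdots e_L$ based at $u_0$.

Orient the edges of $K$ compatibly with this path, let $S$ be the set of edges, and set
\[
\Gamma = \langle S \mid \text{boundaries of the faces of } K \rangle .
\]
Let $S_0 = \{e_1,\ldots,e_L\}$, with $\chi(e_L) = -1$ and $\chi(e_i) = 1$ for $i < L$. Reading edge loops as words gives a homomorphism $\Lambda \rightarrow \Gamma$ which sends $\lambda$ to $e_1 \cdots e_L$.

Choose a spanning tree of $K$ containing $e_1,\ldots,e_{L-1}$. Each edge $e$ then determines an element $\lambda_e \in \Lambda$, with $\lambda_{e_i} = 1$ for $i < L$ and $\lambda_{e_L} = \lambda$. Let $F$ be the free group with one basis element $p_u$ for each vertex $u$ of $K$. Given a homomorphism $\phi : \Lambda \rightarrow P$, send each edge $e$ from $u$ to $v$ to
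\[
p_u^{-1} \, \phi(\lambda_e) \, p_v \in P \ast F .
\]
This respects the face relations, so it defines a homomorphism on $\Gamma$. Let $Q_{\phi}$ be its image, regarded as an $S$-marked group.

\begin{lem} \label{QphiLem}
\begin{itemize}
\item[(i)] A word of length at most $3$ is trivial in $Q_{\phi}$ if and only if it is a closed edge path in $K$. In particular no generator is trivial, and $B_{Q_{\phi}}(1)$ does not depend on $\phi$.
\item[(ii)] If $\phi(\lambda)$ has even or infinite order, then $\chi$ extends to a homomorphism on $\langle S_0 \rangle \leq Q_{\phi}$.
\end{itemize}
\end{lem}

\begin{proof}
A non-empty closed edge path of length at most $3$ is a backtrack or the boundary of a face, so it is trivial in $\Gamma$. Conversely, project a word of length at most $3$ to $F$. Its image is a product of at most three factors $p_u^{-1}p_v$, each with $u \neq v$. Such a product is trivial only if each factor ends at the vertex where the next begins, and the last ends where the first begins. This proves (i).

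For (ii), note that $S_0$ lies in $\langle \phi(\lambda) \rangle \ast F$. On this group there is a homomorphism to $\{\pm 1\}$ which sends $\phi(\lambda)$ to $-1$ and is trivial on $F$. It agrees with $\chi$ on $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UndecThm}]
Let $\phi_0 : \Lambda \rightarrow \BS(1,2)$ be the projection, and let $Q_0 = Q_{\phi_0}$. By Lemmas \ref{QphiLem} (ii) and \ref{HomogLem} (ii), the graph $\cT(Q_0)^{\sharp}$ is transitive. Let $H_G$ be its link. It can be computed from $K$, by Lemma \ref{QphiLem} (i) and Proposition \ref{EncodeProp} (ii).

The group $Q_0 \leq \BS(1,2) \ast F$ is residually finite, by Theorem \ref{FactsThm} (i). Exactly as in the proof of Theorem \ref{LimitThm}, it follows that $\cT(Q_0)^{\sharp}$ is finitely approximable. This proves (i).

Suppose that $H_G$ is the link of a finite transitive graph. By Corollary \ref{ObstrCor}, $\Gamma$ acts on a non-empty finite set so that no odd power of $e_1 \cdots e_L$ has a fixed point. Then $\lambda$ has even order in the resulting action of $\Lambda$. By Lemma \ref{EvenLem}, $G$ has a non-trivial finite quotient.

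Conversely, suppose that $G$ has such a quotient. By Lemma \ref{EvenLem}, there is a homomorphism $\phi$ from $\Lambda$ to a finite group such that $\phi(\lambda)$ has even order. The group $Q_{\phi}$ is finitely generated and virtually free, and $\chi$ extends to $\langle S_0 \rangle \leq Q_{\phi}$. The kernel $N$ of this extension is finitely generated and does not contain $e_L$. By Theorem \ref{FactsThm} (ii), there is a finite quotient $Q$ of $Q_{\phi}$ which is injective on $B_{Q_{\phi}}(2)$, and in which the image of $e_L$ lies outside the image of $N$.

Now $\chi$ extends to $\langle S_0 \rangle \leq Q$, so $\cT(Q)^{\sharp}$ is a finite transitive graph. Since $B_Q(1) \cong B_{Q_{\phi}}(1) \cong B_{Q_0}(1)$, its link is $H_G$. This proves (ii), and the final assertion follows from Theorem \ref{FactsThm} (iv).
\end{proof}

\section{Graphs of infinite degree} \label{WeakSect}

The example in this section rests on a sequence which is not periodic, although each of its truncations is. For $j \in \ZZ$, let $t_j$ be the exponent of $2$ in the non-zero integer $3j+1$. The sequence $\min(t_j,N)$ has period $2^N$. It takes the value $N$ on exactly one residue class modulo $2^N$, so all of its periods are multiples of $2^N$.

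Define a graph $C$ with the following vertices and edges.
\begin{itemize}
\item There are three mutually adjacent \emph{hubs} $h_i$, for $i \in \ZZ/3$.
\item There is a two-way infinite path $(w_j)_{j \in \ZZ}$, and $w_j$ is adjacent to $h_j$ and $h_{j+1}$.
\item For each $j$ there is a \emph{tail} $u_{j,1},\ldots,u_{j,t_j}$. Writing $u_{j,-1} = w_j$ and $u_{j,0} = w_{j+1}$, we join $u_{j,i}$ to $u_{j,i-1}$ and $u_{j,i-2}$ for $1 \leq i \leq t_j$.
\end{itemize}

\begin{lem} \label{HubLem}
For every $r$ and any two hubs, there is an isomorphism between their $r$-balls in $C$ which preserves the set of hubs.
\end{lem}

\begin{proof}
The vertex $u_{j,i}$ is at distance more than $i/2$ from the hubs. So these balls are unchanged if we cut each tail down to length $\min(t_j,N)$, where $N = 2r$. The shift $j \mapsto j+2^N$ is an automorphism of the resulting graph. It permutes the hubs cyclically, because $3$ does not divide $2^N$.
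\end{proof}

Glue copies of $C$ together at vertices, so that the incidence graph between vertices and copies is a tree. We do this in such a way that each vertex is a hub in exactly one copy and, for each non-hub $u \in C$, plays the role of $u$ in countably infinitely many copies. Such a graph can be built outwards from a single vertex. Let $X$ be one. It is countable and connected, and each of its edges and triangles lies in a unique copy of $C$.

\begin{lem} \label{WeakTransLem}
The graph $X$ is weakly transitive.
\end{lem}

\begin{proof}
For $\epsilon \in \{0,1\}$, say that a rooted graph has \emph{type $\epsilon$} if it is built by the rules above, except that the root is a hub in exactly $\epsilon$ copies. We show by induction on $r$ that any two rooted graphs of the same type have isomorphic $r$-balls about their roots. The case $r = 0$ is trivial.

The $r$-ball about the root $o$ is assembled as follows. For each copy containing $o$, take the $r$-ball about $o$ in that copy. At each vertex $y \neq o$ of this ball, at distance $s$ from $o$, attach the $(r-s)$-ball of the branch which lies beyond $y$. That branch has type $0$ if $y$ is a hub of the copy, and type $1$ otherwise.

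Given two rooted graphs of the same type, match up the copies in which the root is not a hub according to the role of the root. Match the remaining copy, if there is one, using Lemma \ref{HubLem}. By induction these isomorphisms extend over the branches. Since $X$ has type $1$ at every vertex, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WeakThm}]
Call an edge \emph{heavy} if it lies in infinitely many triangles. In $X$ the heavy edges are those joining two hubs of one copy, so they form disjoint triangles which cover all the vertices. For such a triangle $T$, the vertices outside $T$ with two neighbours in $T$ induce a two-way infinite path $P(T)$. Each vertex of $T$ is the unique non-neighbour in $T$ of some vertex of $P(T)$. These properties are visible in $2$-balls, so they hold in every graph $Z$ which is weakly isomorphic to $X$.

Suppose that such a graph $Z$ is transitive, and fix a heavy triangle $T$ in it. The stabiliser of $T$ is transitive on $T$. It also acts on $P(T)$, and an element which fixes $P(T)$ pointwise fixes $T$ pointwise. So it induces a group of order at least $3$ on the path. Some automorphism of $Z$ therefore preserves $T$ and translates $P(T)$ by a distance $m > 0$.

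Choose $N$ with $2^N > m$. Our automorphism preserves the subgraph induced on the vertices within distance $N+1$ of $T$. This subgraph is determined by the $(N+2)$-ball about a vertex of $T$. It is therefore isomorphic to the corresponding subgraph $U$ around a heavy triangle $T'$ of $X$. Hence $U$ has an automorphism which preserves $T'$ and translates $P(T') = (w_j)$ by $m$.

Let $s_j$ be the number of triangles of $U \setminus T'$ which can be reached from the edge $w_jw_{j+1}$ by a chain of triangles of $U \setminus T'$, each sharing an edge with the next. These are exactly the triangles of the $j$th tail which lie in $U$. The first $\min(t_j,N)$ vertices of that tail lie in $U$, so
\[
\min(s_j,N) = \min(t_j,N) .
\]
The left-hand side has period $m$, whereas every period of the right-hand side is a multiple of $2^N$. This contradiction, together with Lemma \ref{WeakTransLem}, proves the theorem.
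\end{proof}

\section{Further Questions}

The graphs used to prove Theorem \ref{RadiusThm} are locally finite, but we have not shown that they can be taken to be finite. Our method would give this if the elements $w_j$ retained their large orders in suitable finite quotients of $\Gamma$.

\begin{qu}
Does Theorem \ref{RadiusThm} remain true if only finite $n$-homogeneous graphs are allowed in the definition of $\rho(d,m)$?
\end{qu}

Proposition \ref{EncodeProp} is very wasteful in degree, and we have made no attempt to optimise it.

\begin{prob}
Find the least $d$ for which $\rho(d,\cdot)$ has no computable bound. In particular, decide whether $d = 3$ is possible.
\end{prob}

Finally, the transitivity of the graph in Theorem \ref{LimitThm} comes from automorphisms which rotate the fibres independently over the different cosets of $\langle a \rangle$. Remark \ref{LEFrmrk} rules out examples among labelled Cayley graphs, but says nothing about unlabelled ones.

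\begin{qu}
Is there a finitely approximable unlabelled Cayley graph which is not a local limit of finite transitive graphs?
\end{qu}

\end{document}
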